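\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\holim}{holim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZK}{\mathcal Z_K}
\newcommand{\ZP}{\mathcal Z_P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
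\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\St}{\mathrm P^1}

\begin{document}

\title{Cochain algebras of quotients of moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex $K$ on $m$ vertices defines a moment-angle complex $\ZK$
with an action of the torus $T^m$. The cohomology of its quotient by a freely
acting subgroup is computed by a Koszul algebra over the face ring of $K$. We
determine the cochain algebra itself. For every closed subgroup of $T^m$ and
every coefficient ring, the cochain algebra of the homotopy quotient is
quasi-isomorphic to an explicit differential Clifford algebra. We also find
exactly when the Koszul algebra suffices: it is a model over $k$ for all free
quotients by subtori with $\dim K\le n-1$ if and only if $(n-1)!$ is
invertible in $k$. The bound is sharp already for simple polytopes. Indeed,
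for every prime $p$, every sufficiently fine smooth complete fan of dimension
$p+1$ defines a toric manifold that is not formal in characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the algebra of singular cochains on the spaces that toric
topology attaches to a simple polytope $P$ or, more generally, to a simplicial
complex $K$ on $m$ vertices. These are the moment-angle complex $\ZK$ (written
$\ZP$ when $K$ is dual to $\partial P$) and its quotients by subgroups $H$ of
the torus $T^m$. They include all quasitoric manifolds and, up to homotopy,
all smooth toric varieties.

The main result of Buchstaber and Panov \cite[Theorems 4.6 and 4.13]{BP1} is
the formula
\begin{equation}\label{bp}
  H^*(\ZP/H;k)\cong\Tor_{H^*(B(T^m/H))}\bigl(k[K],k\bigr)
  =H\bigl[k[K]\otimes\Lambda[u_1,\ldots,u_q],d\bigr],
\end{equation}
stated as an isomorphism of algebras for a field $k$ and a freely acting
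subtorus $H$ of codimension $q$. Here $k[K]$ is the face ring, and we call the
differential algebra on the right the \emph{Koszul algebra}. For trivial $H$
the formula was proved over $\Z$ in \cite{Fr2} and \cite{BBP}, and in that case
the Koszul algebra is even quasi-isomorphic to the cochain algebra
\cite{Fr3}, \cite{Fr4}. For general $H$ the strongest result is due to
Franz~\cite{Fr3}. He showed that over a principal ideal domain \eqref{bp} is
multiplicative if $2$ is invertible, that it can fail otherwise, and that a
twisted product on the Koszul complex always gives the right cohomology ring.

We pass from the cohomology ring to the cochain algebra, which also carries
all Massey products. Let $a_1,\ldots,a_m\in\Z^q=\pi_1(T^m/H)$ be the classes
of the coordinate circles, and let $v_i$ be the generators of $k[K]$. From the
Laurent polynomial
$$
  W(z)=\sum_{i=1}^m v_i\,(z^{a_i}-1)
$$
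we construct a finitely presented differential Clifford algebra. We prove that
\emph{it is quasi-isomorphic to the cochain algebra of $ET^m\times_H\ZK$, for
every $K$, every closed subgroup $H$ and every commutative ring $k$}
(Theorem~\ref{main}). The linear part of $W$ at $z=1$ gives the differential
in~\eqref{bp}, and its quadratic part gives Franz's product
(Corollary~\ref{ring}).

It is then natural to ask when the higher terms of $W$ can be discarded, so
that \eqref{bp} holds for cochains as it stands. \emph{The Koszul algebra is a
model over $k$ for all free quotients $\ZP/H$ by subtori with $\dim P=n$ if and
only if $(n-1)!$ is invertible in $k$}, and the same is true for arbitrary
complexes of dimension at most $n-1$ (Theorem~\ref{range}). So every prime
matters for cochains, although only the prime $2$ matters for the cup product.

The examples showing that the bound is sharp are smooth projective toric
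varieties, for which the question is one of formality. These varieties are
formal over $\mathbb Q$, as are all quasitoric manifolds~\cite{PR}, and their
Borel constructions are formal over $\Z$ \cite{Fr2}, \cite{NR}. The weight
arguments of Cirici and Horel~\cite{CH} give formality over $\Fp$ in a range
of degrees that grows with $p$. We show that formality over $\Fp$ first fails
in complex dimension $p+1$, where it fails for all sufficiently fine fans
(Theorem~\ref{nonformal}). In particular, there are projective toric
threefolds that are not formal modulo~$2$.

Several of our tools come from elsewhere. The Cartan model for singular
cochains is due to Franz~\cite{Fr1}, and gluing over the faces of $K$ is the
method of \cite{Fr2}, \cite{NR}. Our Clifford algebra is the endomorphism
algebra of a Koszul matrix factorization, as in Dyckerhoff~\cite{Dy}, and $W$
is a version of the Hori--Vafa potential~\cite{HV}. The obstruction to
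formality is built from the $p$th power map in Hochschild homology
\cite{Ka}, \cite{NS}. Schedler's torsion classes for preprojective
algebras~\cite{Sc} suggested looking for it in dimension $p+1$.

\section{Basic constructions}

\subsection{Quotients and their Koszul algebras.}

Let $k$ be a commutative ring. A \emph{dga} is an associative unital
differential graded $k$-algebra, with differential of degree $1$. We write
$A\simeq A'$ if two dgas are joined by a chain of multiplicative
quasi-isomorphisms. Let $C^*(X)$ be the dga of normalized singular cochains
with coefficients in $k$. A \emph{model} for $X$ is a dga $A\simeq C^*(X)$,
and $X$ is \emph{formal} over $k$ if $H^*(X;k)$ is a model.

Let $K$ be a simplicial complex on $\{1,\ldots,m\}$, containing the empty set
and all singletons. Its face ring $k[K]$ is the quotient of
$k[v_1,\ldots,v_m]$, $\deg v_i=2$, by the monomials whose support is not a
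face. For $\sigma\in K$ put $k[\sigma]=k[v_i:i\in\sigma]$, let
$T^\sigma\subset T^m$ be the coordinate subtorus, and put
$$
  U_\sigma=\{x\in\C^m: x_i\ne0\text{ for }i\notin\sigma\},\qquad
  U(K)=\bigcup_{\sigma\in K}U_\sigma .
$$
The moment-angle complex $\ZK$ is a $T^m$-equivariant deformation retract of
$U(K)$, see~\cite{BP2}.

Let $H\subset T^m$ be a closed subgroup. The group $L=T^m/H$ is a torus. Fix a
basis of $N=\pi_1(L)\cong\Z^q$, and let $a_i=(a_{i1},\ldots,a_{iq})\in N$ be
the class of the $i$th coordinate circle. If $H$ is connected, the $a_i$
generate $N$. If $H$ acts freely on $\ZK$, then $ET^m\times_H\ZK$ is homotopy
equivalent to $\ZK/H$, and for each $\sigma\in K$ the vectors $a_i$,
$i\in\sigma$, are part of a basis of $N$.

\begin{definition}
The \emph{Koszul algebra} of the pair $(K,H)$ is
$$
  \cA=k[K]\otimes\Lambda[u_1,\ldots,u_q],\qquad \deg u_j=1,\quad dv_i=0,\quad
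  du_j=\lambda_j:=\sum_i a_{ij}v_i .
$$
We give all $u_j$ and $v_i$ \emph{weight} $1$. The \emph{level} $\lev x$ of a
homogeneous element $x$ is its degree minus its weight.
\end{definition}

The differential preserves the weight and raises the level by $1$. In $\cA$
the level is the polynomial degree in the $v_i$. We regard the $u_j$ as the
basis of $M=\Hom(N,k)$ dual to that of $N$, and write $\sigma^\perp\subset M$
for the annihilator of the $a_i$, $i\in\sigma$.

\begin{lemma}\label{levels}
Suppose that $H$ acts freely. Then the inclusion of $\Lambda(\sigma^\perp)$
into $\cA(\sigma)=k[\sigma]\otimes\Lambda M$ is a quasi-isomorphism for each
$\sigma\in K$, and $H(\cA)$ vanishes in levels greater than $\dim K+1$.
\end{lemma}
\begin{proof}
Choose a basis of $N$ containing the $a_i$, $i\in\sigma$. Then $\cA(\sigma)$
is the tensor product of $\Lambda(\sigma^\perp)$ with the Koszul resolution of
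$k$ over $k[\sigma]$. Now filter $\cA$ by the size of the support of a
monomial in the $v_i$. The associated graded complex is the sum of the
complexes $\bigl(\prod_{i\in\sigma}v_i\bigr)\cA(\sigma)$, whose cohomology
lies in level $|\sigma|$.
\end{proof}

We shall often use the following observation. Let $C$, $C'$ be graded modules
that are bounded below, and let $k[K]\otimes C$ and $k[K]\otimes C'$ carry
$k[K]$-linear differentials. \emph{A $k[K]$-linear chain map between them is a
quasi-isomorphism if it is so modulo the ideal $(v)=(v_1,\ldots,v_m)$.} This
holds because the filtration by powers of $(v)$ is finite in each degree.

\subsection{The Clifford algebra of a potential.}

Let $R$ be an evenly graded commutative $k$-algebra, and let
$y_1,\ldots,y_q\in R^0$ and $W_1,\ldots,W_q\in R^2$. Denote by
$\Cl_R(y_j;W_j)$ the $R$-algebra with generators $u_j$ of degree $1$ and
$\theta_j$ of degree $-1$, and relations
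$$
  u_j^2=\theta_j^2=0,\qquad [u_j,u_l]=[\theta_j,\theta_l]=0,\qquad
  [u_j,\theta_l]=\delta_{jl}.
$$
Brackets denote graded commutators. The element
$Q=\sum_j(y_ju_j+W_j\theta_j)$ has central square $\sum_jy_jW_j$. Hence
$d=[Q,\,\cdot\,]$ is a differential, and
$$
  d\theta_j=y_j,\qquad du_j=W_j .
$$
The ordered monomials $\theta_Iu_J$ form an $R$-basis. By the Leibniz rule it
identifies the underlying complex with the Koszul complex of the sequence
$y_1,\ldots,y_q,W_1,\ldots,W_q$.

\begin{lemma}\label{indep}
Let $y_1,\ldots,y_q$ be a regular sequence, and let $y'_j=g_jy_j$ with units
$g_j\in R^0$. If $\sum y_jW_j=\sum y'_jW'_j$, then the dgas $\Cl_R(y_j;W_j)$
and $\Cl_R(y'_j;W'_j)$ are isomorphic.
\end{lemma}
\begin{proof}
Replacing $\theta_j,u_j$ by $g_j\theta_j,g_j^{-1}u_j$, we may assume that
$y'_j=y_j$. By regularity, $W'_j-W_j=\sum_lc_{jl}y_l$ with an alternating
matrix $(c_{jl})$. The elements $u'_j=u_j+\sum_lc_{jl}\theta_l$ and $\theta_j$
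satisfy the defining relations, and $du'_j=W'_j$.
\end{proof}

\begin{definition}\label{defE}
Let $R=k[K][z_1^{\pm1},\ldots,z_q^{\pm1}]$ with $\deg z_j=0$, and put
$$
  y_j=z_j-1,\qquad
  W_j=\sum_{i=1}^m v_i\,z_1^{a_{i1}}\cdots z_{j-1}^{a_{i,j-1}}\,
  \frac{z_j^{a_{ij}}-1}{z_j-1}.
$$
The \emph{Clifford algebra} of the pair $(K,H)$ is $\cE=\Cl_R(y_j;W_j)$. We
write $\widehat\cE$ for the same construction over the degreewise completion
$k[K][[y_1,\ldots,y_q]]$.
\end{definition}

Here $\sum_jy_jW_j=W(z)=\sum_iv_i(z^{a_i}-1)$, and $W_j\equiv\lambda_j$ modulo
the ideal $(y)$.

\begin{lemma}\label{proj}
Let $\pi\colon\cE\to\cA$ be the $k[K]$-linear map that sets $z=1$, fixes the
$u_J$, and kills $\theta_Iu_J$ for $I\ne\varnothing$. Then $\pi$ is a
quasi-isomorphism of complexes. The same holds for $\widehat\cE$, so
$\cE\to\widehat\cE$ is a quasi-isomorphism of dgas.
\end{lemma}
\begin{proof}
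In both cases the Koszul complex of $y_1,\ldots,y_q$ is a resolution of
$k[K]$. Tensor it with the Koszul complex of $W_1,\ldots,W_q$.
\end{proof}

\subsection{Homotopy limits over a simplicial complex.}\label{limits}

Consider a diagram of complexes $\cD(\sigma)$, $\sigma\in K$, with
restriction maps $\cD(\sigma)\to\cD(\tau)$ for $\tau\subset\sigma$. Its
homotopy limit is the total complex of the products
$\prod_{\sigma_0\subsetneq\cdots\subsetneq\sigma_s}\cD(\sigma_0)$. There is a
spectral sequence
\begin{equation}\label{ss}
  {\lim}^s\,H^b(\cD)\Longrightarrow H^{s+b}(\holim\cD),\qquad
  0\le s\le\dim K+1,
\end{equation}
so $\holim$ preserves objectwise quasi-isomorphisms. For a diagram of dgas,
the Alexander--Whitney product makes $\holim\cD$ a dga and
$\lim\cD\to\holim\cD$ a map of dgas.

Call $\cD$ \emph{flabby} if all the maps
$\cD(\sigma)\to\lim_{\tau\subsetneq\sigma}\cD(\tau)$ are onto. The higher
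limits of a flabby diagram vanish, so in this case $\lim\cD\to\holim\cD$ is a
quasi-isomorphism; compare \cite{NR}, \cite{PR}.

\section{Calculation of the cochain algebra}

\subsection{The Cartan model.}

Let $Y$ be a $T^m$-space. The $i$th coordinate loop is a cycle
$\gamma_i\in C_1(T^m)$, which acts on the normalized chains of $Y$ by the
shuffle product. Let $\iota_i$ be the transposed operator on $C^*(Y)$. The
shuffle map is a map of coalgebras and $\gamma_i$ is primitive, so $\iota_i$
is a derivation of degree $-1$. It anticommutes with the coboundary $\delta$.
Since $T^m$ is commutative, $\iota_i^2=0$ and
$\iota_i\iota_l=-\iota_l\iota_i$. Following~\cite{Fr1}, we obtain a dga
$$
  \cC_K(Y)=k[K]\otimes C^*(Y),\qquad d=\delta-\sum_iv_i\iota_i .
$$
The dga $\cC_\sigma(Y)=k[\sigma]\otimes C^*(Y)$ is defined in the same way and
uses only the action of $T^\sigma$. Reduction modulo $(v)$ shows that
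equivariant weak equivalences induce quasi-isomorphisms of these dgas.

The linear simplices of the torus $L$ with all vertices at the identity form a
simplicial subgroup of its singular complex. This subgroup is the nerve of
$N$, its inclusion is a weak equivalence, and it contains the images of the
$\gamma_i$. Restriction to it is therefore a quasi-isomorphism of dgas
\begin{equation}\label{nerve}
  \cC_K(L)\longrightarrow\cC_K(N):=k[K]\otimes C^*(N).
\end{equation}
Here $C^*(N)$ is the algebra of normalized group cochains, and
$\iota_if=f(a_i)$ for a $1$-cochain $f\colon N\to k$.

\begin{lemma}\label{bundle}
Let $Y=ET^m\times L$ with the diagonal action. Then the pull-back
$C^*(Y/T^\sigma)\to\cC_\sigma(Y)$ is a quasi-isomorphism of dgas.
\end{lemma}
\begin{proof}
For $i\in\sigma$ the $i$th circle acts trivially on $Y/T^\sigma$, so $\iota_i$
kills the normalized cochains pulled back from it. Thus we have a map of dgas,
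defined for any $T^\sigma$-space $Y$.

First let $Y=T^\sigma$. Map the Koszul resolution of $k$ over $k[\sigma]$ to
$\cC_\sigma(\Z^\sigma)$ by sending $u_J$ to the ordered product of the
$1$-cochains $-\mathrm{pr}_j$, $j\in J$. This is a chain map and a
quasi-isomorphism modulo $(v)$. By~\eqref{nerve}, the assertion holds in this
case. The Mayer--Vietoris argument for a finite good cover extends it to
principal $T^\sigma$-bundles over compact manifolds. Finally, in any bounded
range of degrees we may replace $ET^m=(S^\infty)^m$ by $(S^{2s+1})^m$ with $s$
large.
\end{proof}

\begin{proposition}\label{cartan}
The dga $\cC_K(N)$ is a model for $ET^m\times_H\ZK$.
\end{proposition}
\begin{proof}
The space $X=ET^m\times_HU(K)$ is covered by the open sets
$X_\sigma=ET^m\times_HU_\sigma$, and
$X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. The diagram $C^*(X_\sigma)$ is
flabby. Its limit consists of the cochains on simplices subordinate to the
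cover, so it is a model for $X$.

There are homotopy equivalences, natural in $\sigma$,
$$
  X_\sigma\longrightarrow ET^m\times_H(T^m/T^\sigma)\cong Y/T^\sigma,
$$
where $Y=ET^m\times L$ and the homeomorphism is
$[e,g]\mapsto[g^{-1}e,g^{-1}H]$. Together with Lemma~\ref{bundle}
and~\eqref{nerve} they give natural quasi-isomorphisms of dgas
$$
  C^*(X_\sigma)\leftarrow C^*(Y/T^\sigma)\to\cC_\sigma(Y)
  \leftarrow\cC_\sigma(L)\to\cC_\sigma(N).
$$
The last diagram is flabby and has limit $\cC_K(N)$. It remains to take
homotopy limits.
\end{proof}

\subsection{The Clifford model.}

\begin{theorem}\label{main}
For every simplicial complex $K$, closed subgroup $H\subset T^m$ and
commutative ring $k$,
$$
  C^*(ET^m\times_H\ZK)\simeq\cE,
$$
where $\cE$ is the dga of Definition~{\rm\ref{defE}}. In particular, if $H$
acts freely, then $\cE$ is a model for $\ZK/H$.
\end{theorem}
\begin{proof}
Take formal variables $x_1,\ldots,x_q$ and put $\zeta_j=1+x_j$. Let $\Omega$
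be the free associative $k[K]$-algebra on generators $\omega_\beta$ of degree
$1$, indexed by the non-zero $\beta\in\Z_{\ge0}^q$. Put
$\omega=\sum\omega_\beta x^\beta$, and define a $k[K]$-linear derivation by
\begin{equation}\label{mc}
  d\omega+\omega^2=-W(\zeta).
\end{equation}
The right-hand side is central and has no constant term, so $d$ is well
defined and $d^2=0$. A solution of~\eqref{mc} of degree $1$ without constant
term in a dga over $k[K]$ defines a map from $\Omega$ to that dga. We exhibit
two solutions.

In $\cC_K(N)$ take the $1$-cochain $\omega'(g)=\zeta^g-1$. Then
$$
  (\delta\omega')(g,h)=\omega'(g)+\omega'(h)-\omega'(g+h)
  =-\omega'(g)\,\omega'(h)
$$
and $\sum_iv_i\iota_i\omega'=W(\zeta)$, which gives~\eqref{mc}.

In $\cE$ use the divided differences
$$
  W_j(z,\zeta)=\frac{W(z_1,\ldots,z_j,\zeta_{j+1},\ldots,\zeta_q)-
  W(z_1,\ldots,z_{j-1},\zeta_j,\ldots,\zeta_q)}{z_j-\zeta_j}.
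$$
They are Laurent polynomials with $W_j(z,1)=W_j$, and we expand them in powers
of $x$. The element
$Q_\zeta=\sum_j\bigl((z_j-\zeta_j)u_j+W_j(z,\zeta)\theta_j\bigr)$ has square
$W(z)-W(\zeta)$. Hence $\omega''=Q_\zeta-Q$ satisfies
$$
  d\omega''+(\omega'')^2=Q_\zeta^2-Q^2=-W(\zeta).
$$

We now have maps of dgas $\cC_K(N)\leftarrow\Omega\to\cE$. Reduce them modulo
$(v)$. Then $\Omega$ becomes the graded dual of the bar construction of
$k[x_1,\ldots,x_q]$. Its cohomology is the exterior algebra on the
coefficients of $x_1,\ldots,x_q$ in $\omega$. In $C^*(N)$ these coefficients
become the coordinate functions, and in $\cE/(v)$ they become the elements
$-u_j$. In each case the cohomology is the exterior algebra on these classes;
for $\cE/(v)$ this follows as in Lemma~\ref{proj}. Both maps are therefore
quasi-isomorphisms, and Proposition~\ref{cartan} completes the proof.
\end{proof}

\subsection{The cup product.}

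Theorem~\ref{main} contains the description of the cohomology ring given
in~\cite{Fr3}, where our $v_i$ appear with the opposite sign. Use the ordered
monomials $u_J$ to identify $\cA$ with the Clifford algebra over $k[K]$ whose
product $*$ satisfies
\begin{equation}\label{twist}
  u_j*u_j=-\sum_i\binom{a_{ij}}2v_i,\qquad
  u_j*u_l+u_l*u_j=-\sum_ia_{ij}a_{il}v_i\quad(j\ne l).
\end{equation}

\begin{corollary}\label{ring}
The product $*$ induces a product on $H(\cA)$, and the resulting algebra is
isomorphic to $H^*(ET^m\times_H\ZK;k)$.
\end{corollary}
\begin{proof}
Write $W_j=\lambda_j+\sum_ly_lW_{jl}$ and put
$\hat u_j=u_j-\sum_lW_{jl}\theta_l\in\cE$. Then $d\hat u_j=\lambda_j$,
$\hat u_j^2=-W_{jj}$ and $[\hat u_j,\hat u_l]=-W_{jl}-W_{lj}$. Comparing the
quadratic terms in $W=\sum y_j\lambda_j+\sum y_jy_lW_{jl}$, we see that the
$\hat u_j$ satisfy~\eqref{twist} modulo $(y)$.

Define a $k[K]$-linear chain map $s\colon\cA\to\cE$ by $s(u_J)=\hat u_J$. The
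composite $\pi s$ is the identity modulo $(v)$, so it is an automorphism of
the complex $\cA$. Moreover, $\pi\bigl(s(x)s(x')\bigr)=\pi s(x*x')$. By
Lemma~\ref{proj}, $s$ induces the required isomorphism.
\end{proof}

\begin{example}\label{ex}
If $H$ is trivial, then $W_j=v_j$. So $\cA$ is a sub-dga of $\cE$ and a model
for $\ZK$, in agreement with~\cite{Fr4}. If $K$ consists of two points and
$H=\{\pm1\}$, then $\ZK/H=\R P^3$, and we may take $a_1=(1,0)$, $a_2=(-1,2)$.
Modulo $2$ the element $u_2$ is a cocycle with $u_2*u_2=v_2$. This is the
example of \cite{Fr3} in which the ordinary product on $\cA$ gives the wrong
ring.
\end{example}

\section{The Koszul algebra as a model}

We now simplify the potential by a change of variables, and remove the
remaining terms by an argument with levels.

\begin{theorem}\label{positive}
Let $\dim K\le n-1$, and let $H$ be a subtorus acting freely on $\ZK$. If
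$(n-1)!$ is invertible in $k$, then the Koszul algebra $\cA$ is a model for
$\ZK/H$.
\end{theorem}

The hypothesis on $k$ involves neither $m$ nor $\dim H$. We need a free
resolution of $\cA$ with no generators of small level.

\begin{lemma}\label{resol}
If $H$ is connected, there is a weight-preserving quasi-isomorphism of dgas
$F\to\cA$, where $F$ is a free associative algebra with finitely many
generators in each weight, all of positive weight and positive level.
\end{lemma}
\begin{proof}
The $a_i$ generate $N$, so $\lambda_1,\ldots,\lambda_q$ are part of a basis of
the linear forms in the $v_i$. The elements
$du_J=\sum_{j\in J}\pm\lambda_ju_{J\setminus j}$, $J\ne\varnothing$, involve
disjoint sets of basis vectors. They are therefore part of a homogeneous basis
of the level $1$ part of $\cA$. Let $\cA'$ be spanned by $1$, the other
members of this basis, and all elements of level at least $2$. This is a
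sub-dga, and $\cA/\cA'$ is acyclic.

Let $F\to\cA'$ be the cobar--bar resolution. Its generators are the symbols
$[x_1|\cdots|x_s]$, where the $x_i$ are basis elements of $\cA'$ of positive
weight. Such a generator has level $1+\sum(\lev x_i-1)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
We may assume that $n\ge2$. By Theorem~\ref{main} and Lemma~\ref{proj} it is
enough to prove $\widehat\cE\simeq\cA$. In $k[[y]]$ put
$$
  \eta_j=\sum_{r=1}^{n-1}\frac{(-1)^{r-1}y_j^r}{r},\qquad
  \xi_i=\sum_ja_{ij}\eta_j,\qquad
  \varepsilon_i=\sum_{r=1}^{n-1}\frac{\xi_i^{r-1}}{r!}.
$$
Then $z^{a_i}-1\equiv\xi_i\varepsilon_i$ modulo $(y)^n$, since this holds over
$\mathbb Q$ and hence over its subring $\Z[1/(n-1)!]$. The series
$\varepsilon_i$ and $\eta_j/y_j$ are units, and the relations of $k[K]$ are
monomial. So $v_i\mapsto\varepsilon_iv_i$, $y_j\mapsto\eta_j$ is an
automorphism of $k[K][[y]]$. Take $\varepsilon_iv_i$ and $\eta_j$ as new
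variables, again denoted by $v_i$ and $y_j$. Now
$W-\sum y_j\lambda_j\in(v)(y)^n$, and by Lemma~\ref{indep} we may assume that
in $\widehat\cE$
$$
  d\theta_j=y_j,\qquad du_j-\lambda_j\in(v)(y)^{n-1}.
$$

Give $v_i,y_j$ level $1$ and $u_j,\theta_j$ level $0$. In each degree
$\widehat\cE$ is the product of its level components. We have $d=d_0+d'$,
where $d_0\theta_j=y_j$, $d_0u_j=\lambda_j$, and $d'$ raises the level by at
least $n$. The inclusion $\cA\to(\widehat\cE,d_0)$ is a map of dgas. It is a
section of $\pi$, and so a quasi-isomorphism by the proof of
Lemma~\ref{proj}. By Lemma~\ref{levels}, $d_0$ is exact in levels greater than
$n$. Removing lowest terms one after another, we obtain:
\begin{itemize}
\item[$(*)$] if $b>n$, every $d$-cocycle of level $\ge b$ is the coboundary of
an element of level $\ge b-1$.
\end{itemize}

Let $f_0\colon F\to\cA\to(\widehat\cE,d_0)$ be given by Lemma~\ref{resol}. We
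construct a map of dgas $f\colon F\to(\widehat\cE,d)$ such that $f-f_0$ raises
the level by at least $n-1$. Order the generators of $F$ by increasing weight,
and within each weight by decreasing degree. For a generator $g$, the element
$dg$ involves only earlier generators. If $f$ is defined on those, then
$$
  f(dg)-df_0(g)=(f-f_0)(dg)-d'f_0(g)
$$
is a $d$-cocycle of level at least $\lev g+n>n$. By $(*)$ it equals $dx$ with
$x$ of level at least $\lev g+n-1$. Put $f(g)=f_0(g)+x$.

Since $n\ge2$, the lowest term of $f$ is $f_0$. The algebra $F$ has finite rank
in each degree, so the cone of $f$ is also degreewise the product of its level
components. The lowest term of its differential is the differential of the
cone of $f_0$, which is exact. The same successive approximation shows that
the cone of $f$ is acyclic. Thus $\cA\simeq F\simeq\widehat\cE$.
\end{proof}

\section{Toric manifolds that are not formal}

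A smooth projective fan $\Sigma$ in $N\otimes\R$, $N=\Z^n$, defines a toric
manifold $X_\Sigma$. It has the form $\ZP/H$, where $P$ is a simple
$n$-polytope, $H$ is a freely acting subtorus, and the $a_i$ are the primitive
vectors on the rays. The $\lambda_j$ form a regular sequence, and the
Danilov--Jurkiewicz theorem gives a quasi-isomorphism of dgas
\begin{equation}\label{dj}
  \cA\longrightarrow k[K]/(\lambda_1,\ldots,\lambda_n)=H^*(X_\Sigma;k),
\end{equation}
see \cite{BP2}, \cite{Fu}. So $\cA$ is a model for $X_\Sigma$ exactly when
$X_\Sigma$ is formal. Our aim in this section is the following result.

\begin{theorem}\label{nonformal}
For each $n$ there is a smooth projective fan of dimension $n$ with the
following property. If $\Sigma$ is any smooth complete fan refining it, and
$(n-1)!$ is not invertible in $k$, then $X_\Sigma$ is not formal over $k$.
\end{theorem}

The essential case is $n=p+1$ with $p$ prime. We find a class
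$c\in H^4(X_\Sigma;\Fp)$ with non-zero Steenrod power $\St c$, although
formality would force $\St c=0$. For $p=2$ we read $\St$ as $\mathrm{Sq}^2$.
Coefficients are in $\Fp$ unless stated otherwise.

\subsection{Hochschild complexes and Steenrod powers.}

For a dga $A$, let $\HH(A)$ be its Hochschild homology, graded
cohomologically. It is computed by the cyclic bar construction
$[s]\mapsto A^{\otimes(s+1)}$. The $p$-fold edgewise subdivision
$[s]\mapsto A^{\otimes p(s+1)}$ has a simplicial action of the cyclic group
$C_p$. Let $\CH^{(p)}(A)$ be its normalized total complex, formed with direct
sums. Its cohomology is naturally $\HH(A)$, on which $C_p$ acts trivially
because the action extends to the circle \cite[\S1]{BHM}.

Let $\mathcal P$ be the periodic free resolution of $\Fp$ over $\Fp[C_p]$, with
generators $e_i$ in degrees $-i$. Put
$$
  \cH(A)=\mathcal P\otimes_{C_p}\CH^{(p)}(A).
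$$
The functor $\cH$ preserves quasi-isomorphisms. A weight grading on $A$ induces
one on $\cH(A)$, and the level is again the degree minus the weight. For the
algebras built from face rings below, each weight component is bounded above.
The spectral sequence $H_*(C_p;\HH(A))\Rightarrow H(\cH(A))$ then gives, in
each weight or multidegree:
\begin{itemize}
\item[$(**)$] if $\HH(A)$ vanishes in levels greater than $b$, then so does
$H(\cH(A))$, and in level $b$ the two are naturally isomorphic.
\end{itemize}

For a class $c\in H^4(A)$ with representative $\tilde c$, regard
$\tilde c^{\otimes p}$ as an element of simplicial degree $0$ and define
$$
  \varphi(c)=[e_{2p-2}\otimes\tilde c^{\otimes p}]\in H^{2p+2}(\cH(A)).
$$
This class does not depend on $\tilde c$ \cite[\S1]{Ma} and is natural in $A$.
The map $\varphi$ is additive. Indeed, if $t$ generates $C_p$, then the mixed
terms of $(\tilde c+\tilde c')^{\otimes p}$ add up to
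$(1+t+\cdots+t^{p-1})x=(t-1)^{p-1}x$ for a cocycle $x$, while
$de_{2p-1}=(t-1)e_{2p-2}$.

\begin{definition}
A space $X$ is \emph{$p$-obstructed} if there is a class $c\in H^4(X;\Fp)$
such that $\St c\ne0$, but $\varphi(c)=0$ for the dga $H^*(X;\Fp)$ with zero
differential.
\end{definition}

By naturality, if $X$ is $p$-obstructed and $X'\to X$ is injective on mod $p$
cohomology, then $X'$ is $p$-obstructed.

\begin{lemma}\label{obstr}
A $p$-obstructed compact smooth manifold $X$ with torsion-free cohomology is
not formal over any ring $k$ in which $p$ is not invertible.
\end{lemma}
\begin{proof}
Suppose that $X$ is formal over $k$. Then some cofibrant dga maps by
quasi-isomorphisms to $H^*(X;k)$ and to the cochains of a finite triangulation
of $X$. All three are cofibrant as complexes, so the maps remain
quasi-isomorphisms after a change of rings. We may therefore assume that $k$
is a field of characteristic $p$, and extend scalars to $k$ in the
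constructions above. After composing with an automorphism of $H^*(X;k)$, we
may also assume that the chain of quasi-isomorphisms induces the identity on
cohomology. Hence $\varphi(c)=0$ also for the dga $C=C^*(X;k)$.

The cup product on $C$ is part of an $E_\infty$-structure~\cite{BF}. Thus
$S\mapsto C^{\otimes S}$ is a homotopy coherent functor on finite sets, and
$\CH^{(p)}(C)$ is the realization of its value on the simplicial circle with
$p$ vertices; see \cite{MSV}, \cite[\S IV.2]{NS}. The $C_p$-equivariant map
from this circle to a point induces a map $H(\cH(C))\to H(C)$. Its restriction
to the vertices is induced by the structure map
$\mathcal P\otimes_{C_p}C^{\otimes p}\to C$. By the definition of the Steenrod
operations~\cite{Ma}, this structure map takes
$[e_{2p-2}\otimes\tilde c^{\otimes p}]$ to a non-zero multiple of $\St c$. So
$\St c=0$, a contradiction.
\end{proof}

\subsection{Hochschild homology of a face ring.}

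A complex is \emph{flag} if all its minimal non-faces are pairs. The next
lemma is an analogue of the fact that elements of irreducible support in a
graph group have small centralizers~\cite{Se}.

\begin{lemma}\label{local}
Let $K'$ be a flag complex, and let $\alpha$ be a multidegree in the
generators of $\Fp[K']$, with support $J$. Suppose that $|J|\ge2$ and that the
non-edges of $K'$ form a connected graph on $J$. Then the multidegree $\alpha$
part of $\HH(\Fp[K'])$ vanishes in levels greater than $1$.
\end{lemma}
\begin{proof}
Let $Y\subset\prod_{i\in J}\mathrm{Sym}^{\alpha_i}(\R/\Z)$ be the open set of
configurations in which points of colours $i$ and $l$ are distinct whenever
$\{i,l\}$ is a non-edge. The normalized Hochschild complex has a basis of
tensors $\mu_0\otimes\cdots\otimes\mu_s$ of non-zero monomials, with
$\mu_1,\ldots,\mu_s\ne1$. To such a tensor corresponds the open $s$-cell of
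configurations with $\mu_0$ placed at $0$ and $\mu_1,\ldots,\mu_s$ placed at
points $0<t_1<\cdots<t_s<1$. Since $K'$ is flag, the cells of multidegree
$\alpha$ partition $Y$, and the Hochschild differential is the cellular
boundary for Borel--Moore homology. An $s$-cell has level $|\alpha|-s$. So we
must show that $H^{BM}_s(Y)=0$ for $s\le|\alpha|-2$.

Lift the points of colour $i$ to a non-decreasing sequence $(f_{i,j})_{j\in\Z}$
of real numbers with $f_{i,j+\alpha_i}=f_{i,j}+1$. The lifts form a covering of
$Y$, whose group $\Z^J$ acts by shifting indices. A component $\Delta$ of the
covering is determined by the signs of the differences $f_{i,j}-f_{l,j'}$ for
all non-edges $\{i,l\}$. It is a convex subset of $\R^{|\alpha|}$, invariant
under adding a constant to all coordinates.

A shift $(r_i)\in\Z^J$ adds $r_i/\alpha_i$ to the mean $\bar f_i$ of
$f_{i,1},\ldots,f_{i,\alpha_i}$. The difference $\bar f_i-\bar f_l$ is bounded
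on $\Delta$ for each non-edge, and hence for all $i,l\in J$ by connectedness.
So if $(r_i)$ preserves $\Delta$, then $r_i/\alpha_i$ does not depend on $i$.
The stabilizer of $\Delta$ contains $\alpha$, and is therefore infinite cyclic.
Write $\Delta=\Delta_0\times\R$, with one of the $\bar f_i$ as the last
coordinate. The corresponding component of $Y$ is the mapping torus of a
homeomorphism of $\Delta_0$. By the Wang sequence it suffices to show that
$H^{BM}_s(\Delta)=0$ for $s\ne|\alpha|$.

Call a pair $f_{i,j},f_{i,j+1}$ \emph{separated} if some $f_{l,j'}$, with
$\{i,l\}$ a non-edge, lies between its members. This property is constant on
$\Delta$. If all pairs are separated, then $\Delta$ is open and convex, and we
are done. Suppose that some pair is not. Every colour has a separated pair,
because every $i\in J$ lies in a non-edge. So there are $i,j$ such that
$f_{i,j-1},f_{i,j}$ is separated and $f_{i,j},f_{i,j+1}$ is not. When the other
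coordinates are fixed, $f_{i,j}$ ranges over a half-open interval
$(g,f_{i,j+1}]$, where $g$ depends continuously on those coordinates. Thus
$\Delta\cong\Delta'\times(0,1]$, and $H^{BM}_*(\Delta)=0$.
\end{proof}

\subsection{Barycentric subdivision.}

Let $\Sigma$ be a smooth fan in $N\otimes\R$, not necessarily complete. We
identify its cones with their sets of rays. Its integral face ring is the ring
of integral piecewise polynomial functions on $\Sigma$, and the $\lambda_j$
are the global coordinate functions. Write $\cA(\Sigma)$ for its Koszul
algebra and $\cH(\Sigma)=\cH(\cA(\Sigma))$. If each cone of a smooth fan $S$
lies in a cone of $\Sigma$, then restriction of functions gives a map
$\cH(\Sigma)\to\cH(S)$, which we denote by $x\mapsto x|_S$. These maps are
compatible with composition.

As a vector space, $\cH(\Sigma)$ is graded by the multidegree in the $v_i$,
and hence by its support, which is a set of rays. Restriction to the full
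subfan on a set $I$ of rays is the projection onto the components with support
in $I$. Let $\cF(\Sigma)\subset\cH(\Sigma)$ be the subcomplex of elements that
restrict to zero on every cone. It is the sum of the components whose support
is not a cone, and it is preserved by all restriction maps. The diagram
$\cH(\sigma)$, $\sigma\in\Sigma$, is flabby, and
\begin{equation}\label{quot}
  \cH(\Sigma)/\cF(\Sigma)=\lim_{\sigma\in\Sigma}\cH(\sigma).
\end{equation}

The barycentric subdivision $\Sigma'$ of $\Sigma$ has rays spanned by the
vectors $\sum_{i\in\tau}a_i$, $\varnothing\ne\tau\in\Sigma$. It is obtained by
star subdivisions, so it is smooth, and it is projective if $\Sigma$ is.

\begin{proposition}\label{subdiv}
The map $\cF(\Sigma)\to\cF(\Sigma')$ is zero on cohomology in all levels
greater than $1$.
\end{proposition}
\begin{proof}
For $\sigma\in\Sigma$ let $\Sigma_\sigma$ be the join of $\sigma$ with the
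barycentric subdivision of its link. It has the rays of $\sigma$ and, for each
$\rho\supsetneq\sigma$, a ray spanned by $\sum_{i\in\rho\setminus\sigma}a_i$.
Its cones are spanned by a subset of $\sigma$ and a chain of such $\rho$. In
particular, $\Sigma_\varnothing=\Sigma'$.

For $\tau\supsetneq\sigma$ let $S_{\sigma\tau}\subset\Sigma_\sigma$ be the full
subfan on the rays of $\sigma$ and the $\rho$ comparable with $\tau$. Each
cone of $S_{\sigma\tau}$ lies in a cone of $\Sigma_\tau$, namely the one
spanned by $\tau$ and those members of the chain that strictly contain $\tau$.

Let $x\in\cF(\Sigma)$ be a cocycle of level at least $2$. By descending
induction on $\sigma$ we construct elements $w_\sigma\in\cF(\Sigma_\sigma)$
such that
\begin{equation}\label{ind}
  dw_\sigma=x|_{\Sigma_\sigma},\qquad
  w_\sigma|_{S_{\sigma\tau}}=w_\tau|_{S_{\sigma\tau}}
  \quad\text{for all }\tau\supsetneq\sigma.
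\end{equation}
The case $\sigma=\varnothing$ proves the proposition. If $\sigma$ is maximal,
then $\Sigma_\sigma$ consists of $\sigma$ and its faces, and we take
$w_\sigma=0$. Assume now that $\sigma$ is not maximal.

We first check that $w_\tau$ and $w_{\tau'}$ agree on
$S=S_{\sigma\tau}\cap S_{\sigma\tau'}$. Suppose that $\kappa=\tau\cup\tau'$ is a
cone of $\Sigma$. A cone comparable with both $\tau$ and $\tau'$ is comparable
with $\kappa$. So if $\kappa\ne\tau$, each cone of $S$ lies in a cone of
$S_{\tau\kappa}$, and \eqref{ind} gives $w_\tau|_S=w_\kappa|_S$. The same
applies to $\tau'$, so $w_\tau|_S=w_{\tau'}|_S$. Suppose next that
$\tau\cup\tau'$ is not a cone. Then a cone comparable with both $\tau$ and
$\tau'$ is contained in $\tau\cap\tau'$. Thus $S$ lies in the single cone
$\tau$ of $\Sigma_\tau$, and $w_\tau|_S=0$ because
$w_\tau\in\cF(\Sigma_\tau)$. Likewise $w_{\tau'}|_S=0$.

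Restrictions to full subfans are projections onto sums of components. Hence
there is an element $w\in\cH(\Sigma_\sigma)$ that agrees with $w_\tau$ on
$S_{\sigma\tau}$ for each $\tau$. Every cone of $\Sigma_\sigma$ belongs to some
$S_{\sigma\tau}$, so $w\in\cF(\Sigma_\sigma)$. The cocycle
$x|_{\Sigma_\sigma}-dw$ lies in the subcomplex
$\cG\subset\cF(\Sigma_\sigma)$ of elements that vanish on all the
$S_{\sigma\tau}$. We claim that $\cG$ has no cohomology in levels greater than
$1$. Given this, $x|_{\Sigma_\sigma}-dw=dg$ with $g\in\cG$, and
$w_\sigma=w+g$ satisfies~\eqref{ind}.

Let $K'$ be the order complex of $\{\rho:\rho\supsetneq\sigma\}$. It is flag,
and $\cA(\Sigma_\sigma)=\Fp[K']\otimes\cA(\sigma)$ as an algebra. The complex
$\cG$ consists of those multidegrees $\alpha$ in the generators of $\Fp[K']$
whose support $J$ has the following property: no $\tau\supsetneq\sigma$ is
comparable with all members of $J$.

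Such a set $J$ has at least two elements, and its incomparability graph is
connected. Otherwise let $J_1\ne J$ be the component of a minimal element of
$J$, and take $\rho\in J\setminus J_1$. Then $\rho$ is comparable with all
members of $J_1$ and contains that minimal element. If $\rho$ contains one of
two incomparable members of $J_1$, it cannot be contained in the other, so it
contains both. Hence $\rho$ contains all members of $J_1$. Their union is
therefore a cone comparable with all members of $J$, a contradiction.

Filter $\cG$ by $|\alpha|$; this filtration is finite in each weight. The
associated graded complex is the sum of the multidegree $\alpha$ parts of
$\cH\bigl(\Fp[K']\otimes\cA(\sigma)\bigr)$, where the tensor product is now one
of dgas. In these multidegrees $\HH(\Fp[K'])$ has level at most $1$, by
Lemma~\ref{local}. By Lemma~\ref{levels},
\begin{equation}\label{ext}
  \HH(\cA(\sigma))=\HH\bigl(\Lambda(\sigma^\perp)\bigr)
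  =\bigoplus_{i,j}\Lambda^i(\sigma^\perp)\otimes\Gamma^j(\sigma^\perp),
\end{equation}
where $\Gamma^j$ denotes symmetric tensors. The summand $(i,j)$ has degree $i$
and weight $i+j$, so its level is $-j\le0$. The K\"unneth formula and $(**)$
prove the claim.
\end{proof}

\subsection{The critical dimension.}

Now let $N$ have rank $n=p+1$. Recall that $M=\Hom(N,\Fp)$.

\begin{lemma}\label{corner}
For a smooth complete fan $\Sigma$, the cohomology of
$\cH(\Sigma)/\cF(\Sigma)$ in weight $2p$ and level $2$ is isomorphic to the
symmetric power $S^{p-1}M$. The isomorphisms are compatible with refinement of
fans and with the action of $SL(N)$.
\end{lemma}
\begin{proof}
In weight $2p$, a non-zero summand of~\eqref{ext} has $i\le p+1-\dim\sigma$,
and so $j\ge p-1+\dim\sigma$. By $(**)$, the cohomology of $\cH(\sigma)$ in
this weight lies in levels $b\le1-p$. In level $1-p$ it is zero for
$\sigma\ne\varnothing$, and is $E=\Lambda^nM\otimes\Gamma^{p-1}M$ for
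$\sigma=\varnothing$.

Apply the spectral sequence~\eqref{ss}, graded by level, to~\eqref{quot}. We
have $s\le p+1$ and $b\le1-p$. The only term with $s+b=2$ is the corner
$(s,b)=(n,1-p)$, and no differential enters or leaves it. For a diagram with
value $E$ at $\varnothing$ and zero elsewhere, the complex defining $\lim^s$ is
the shifted reduced cochain complex of the poset of non-zero cones. Hence the
corner term is
$$
  \widetilde H^{n-1}\bigl((N\otimes\R)\setminus0\bigr)\otimes
  \Lambda^nM\otimes\Gamma^{p-1}M,
$$
naturally in $\Sigma$. The first two factors are one-dimensional and $SL(N)$
acts trivially on them. Finally, $\Gamma^{p-1}M\cong S^{p-1}M$, since $(p-1)!$
is invertible.
\end{proof}

\begin{proposition}\label{critical}
For every prime $p$ there is a $p$-obstructed smooth projective toric variety
of complex dimension $p+1$.
\end{proposition}
\begin{proof}
Any two smooth projective fans have a common smooth projective refinement:
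take the normal fan of the Minkowski sum of their polytopes, and resolve it by
star subdivisions~\cite{Fu}. So we can form the direct limit
$$
  V=\varinjlim_\Sigma H^4(X_\Sigma;\Fp)
$$
over all such fans in $N\otimes\R$. The group $SL(N)$ acts on $V$.

By~\eqref{dj}, the class $\varphi(c)$ for the dga $H^*(X_\Sigma)$ may be
computed in $\cH(\Sigma)$. It has weight $2p$ and degree $2p+2$, hence level
$2$. Its image in the quotient~\eqref{quot} and Lemma~\ref{corner} define an
equivariant linear map
$$
  \Phi\colon V\to S^{p-1}M.
$$
Refinements and elements of $SL(N)$ induce maps of degree one between toric
manifolds. So $\Pi(c)=\langle\St c,[X_\Sigma]\rangle$ is an invariant linear
function on $V$. It is non-zero: if $a$, $b$ are the generators for the two
factors of $\C P^1\times\C P^p$, then $\St(ab)=ab^p\ne0$.

The $SL(N)$-module $S^{p-1}M$ is irreducible. Indeed, for a basis
$t_1,\ldots,t_n$ of $M$ coming from a basis of $N$, an elementary transvection
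acts as the truncated exponential of $t_i\,\partial/\partial t_j$. The $p$th
power of this operator is zero, so it is a polynomial in the transvection.
These operators take any non-zero form of degree $p-1$ to a non-zero multiple
of $t_1^{p-1}$, and take $t_1^{p-1}$ to a non-zero multiple of any monomial.

As $\dim S^{p-1}M>1$, there is no non-zero invariant linear function on the
image of $\Phi$. Therefore $\Pi$ does not factor through $\Phi$. This gives a
fan $\Sigma$ and a class $c\in H^4(X_\Sigma)$ with $\Phi(c)=0$ and
$\St c\ne0$. The first condition says that $\varphi(c)$ is represented by a
cocycle of level $2$ in $\cF(\Sigma)$. Let $c'$ be the pull-back of $c$ to
$X_{\Sigma'}$. Then $\varphi(c')=0$ by Proposition~\ref{subdiv}, whereas
$\Pi(c')=\Pi(c)\ne0$. So $X_{\Sigma'}$ is $p$-obstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonformal}]
For each prime $p\le n-1$ take the product of the variety from
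Proposition~\ref{critical} with $(\C P^1)^{n-p-1}$. This product is
$p$-obstructed. Choose a smooth projective fan that refines the fans of all
these products. If a smooth complete fan $\Sigma$ refines it, then $X_\Sigma$
maps to each product with degree one. These maps are injective on cohomology,
so $X_\Sigma$ is $p$-obstructed for all $p\le n-1$. Its integral cohomology is
torsion-free. If $(n-1)!$ is not invertible in $k$, then neither is one of
these primes, and Lemma~\ref{obstr} applies.
\end{proof}

\section{The exact range of the Koszul model}

\begin{theorem}\label{range}
Let $n\ge1$, and let $k$ be a commutative ring. The following conditions are
equivalent:
\begin{enumerate}
\item $(n-1)!$ is invertible in $k$;
\item the Koszul algebra is a model for $\ZK/H$ whenever $\dim K\le n-1$ and
$H$ is a freely acting subtorus;
\item the Koszul algebra is a model for $\ZP/H$ whenever $P$ is a simple
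$n$-polytope and $H$ is a freely acting subtorus;
\item every smooth projective toric variety of complex dimension $n$ is formal
over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{positive} shows that (1) implies (2), and (3) is a special case
of (2). By~\eqref{dj}, (3) implies (4). By Theorem~\ref{nonformal}, (4)
implies (1).
\end{proof}

For example, the Koszul algebra is an integral model for every free quotient
by a subtorus of the moment-angle manifold of a polygon. For $3$-polytopes it
is a model over $\Z[1/2]$, but in general not over $\Z$.

\begin{remark}
Connectedness of $H$ is needed in (2) and (3), as $\R P^3$ shows
(Example~\ref{ex}). All our models are models of associative algebras; we make
no claim about $E_\infty$-structures. When $H$ does not act freely,
Theorem~\ref{main} describes the homotopy quotient and not the orbit space.
\end{remark}

\end{document}
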